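\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Random attractors for two-dimensional Navier--Stokes equations\\ with nonlinear multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-dimensional Navier--Stokes equations driven by It\^o noise, or by fractional noise with Hurst index above $1/2$, through a bounded, smooth and smoothing nonlinear coefficient. We prove that they generate a global random dynamical system for every viscosity, force and noise intensity. This system has a random pullback attractor if the noise is fractional, or white and small. White noise of arbitrary intensity is also allowed under a summability condition, which holds whenever the coefficient depends on finitely many observables of the velocity.
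\end{abstract}

\section{Introduction}
Consider the stochastic evolution equation
\begin{equation}\label{SNS}
du=[-\nu Au-B(u,u)+f]\,dt+g(u)\,dZ(t),\qquad u(0)=u_0\in V_0,
\end{equation}
whose main instance is the Navier--Stokes system in two dimensions. Here $\nu>0$, $V_0$ is a real Hilbert space, and $A$ is self-adjoint with an orthonormal basis of eigenvectors $e_k$ and eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. For $s\in\R$ the space $V_s$ has norm $|u|_s^2=\sum_k\lambda_k^s\la u,e_k\ra^2$, and $\la\cdot,\cdot\ra$ also denotes the duality of $V_{-s}$ and $V_s$. We write $|u|=|u|_0$, $\|u\|=|u|_1$, and take $f\in V_{-1}$.

The noise $Z=(\sigma_jW_j)_{j\ge1}$ takes values in $\ell^1$. Its intensity $|\sigma|=\sum_j|\sigma_j|$ is finite, and the $W_j$ are independent two-sided fractional Brownian motions with Hurst index $H\in[\frac12,1)$. The integral is that of It\^o if $H=\frac12$ and that of Young if $H>\frac12$. Our standing assumptions are the following.
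\begin{itemize}
\item $\mathbf H_1$: $\lambda_k\ge ck$ for some $c>0$.
\item $\mathbf H_2$: $B:V_{1/2}\times V_{1/2}\to V_{-1}$ is bounded and bilinear, and for all $u\in V_1$ and $s>0$,
\[
\la B(u,u),u\ra=0,\qquad |B(u,u)|_{-s}\le C_s\|u\|^2 .
\]
\item $\mathbf H_3$: for some $\delta\in(0,1]$, the map $g:V_{-\delta}\to L(\ell^1,V_1)$ is of class $C^3$ and is bounded together with its first three derivatives.
\end{itemize}
For large white noise we shall use one more assumption.
\begin{itemize}
\item $\mathbf H_4$: there are $\eta\in(0,1]$ and an orthonormal sequence $(\phi_k)$ in $V_\delta$ such that
\[
\|g(u)-g(\tilde u)\|_{L(\ell^1,V_1)}^2\le C\sum_{k\ge1}k^{-2-4\eta}\la u-\tilde u,\phi_k\ra^2 .
\]
\end{itemize}
The Navier--Stokes equations in a smooth bounded planar domain with no-slip conditions, or on the torus, satisfy $\mathbf H_1,\mathbf H_2$. A basic example for $\mathbf H_3,\mathbf H_4$ is
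\begin{equation}\label{example}
g(u)\,dZ=\sum_{j=1}^m\sigma_j\,\chi_j\big(\la u,\phi_1\ra,\dots,\la u,\phi_l\ra\big)\,\psi_j\,dW_j,\qquad \chi_j\in C^3_b(\R^l),\ \psi_j\in V_1,\ \phi_i\in V_\delta .
\end{equation}
The observables $\la u,\phi_i\ra$ may be Fourier modes or local averages of the velocity. Further examples are given in the Appendix.

Flows and attractors for Navier--Stokes equations are well understood for additive and linear multiplicative noise \cite{CF,FS,MZ}, and flows are known for linear transport noise \cite{HLN}. Capi\'nski and Cutland \cite{CC} constructed a flow and an attractor on the torus under an orthogonality condition on $g$. For general nonlinear coefficients, generation of a random dynamical system by a stochastic PDE is a long-standing problem \cite{KN}. For Navier--Stokes equations it has been circumvented by working with attractors in mean \cite{W} or by smoothing the noise in time \cite{GLW,YYM}. The obstacle is that It\^o's formula bounds each solution outside its own null set, whereas a flow and an attractor require a bound for all initial data at once.

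Pathwise methods give such bounds for other drifts. They cover evolution equations with Lipschitz drift \cite{HN,YLZ}, finite-dimensional drifts whose tangential part grows linearly \cite{RS,Duc}, and, with much rougher noise, heat and Allen--Cahn equations \cite{CFW,EW}. In the Young regime there are existence results for shell models \cite{BGS}, and for locally monotone equations when the H\"older exponent exceeds $3/4$ \cite{BW}. To our knowledge, neither a global flow nor a random attractor was known for the Navier--Stokes equations with the It\^o noise \eqref{example}, even at small intensity.

The purpose of this paper is to construct both. Theorem~\ref{thm.rds} shows that under $\mathbf H_1$--$\mathbf H_3$ equation \eqref{SNS} generates a continuous and compact random dynamical system for all $\nu$, $f$ and $\sigma$. Theorem~\ref{thm.small} gives a random pullback attractor if $H>\frac12$, or if $H=\frac12$ and $|\sigma|$ is small. Theorem~\ref{thm.large} removes the smallness under $\mathbf H_4$. We do not treat unbounded coefficients or pointwise coefficients $\chi(u(x))$, and the attractor for large white noise without $\mathbf H_4$ remains open.

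The starting point is an idea of Cong, Duc and Hong \cite{CDH} for Young delay equations. If $g$ is bounded, the effect of the noise grows sublinearly in the speed of the deterministic motion. Greedy times, as in \cite{CLL}, turn this into an affine recurrence with a deterministic contraction factor. For \eqref{SNS} the heuristic count is as follows. A solution of size $\rho$ moves with speed $\rho^2$, so $g(u)$ oscillates about $\rho^2$ times per unit time. The noise can then supply energy $\rho\cdot\rho^{2-2H}$, against a dissipation $\rho^2$. White noise is thus exactly critical.

We handle the critical case in two steps. First, we choose the greedy times by the dissipation and estimate the noise without logarithmic loss, which excludes explosion. Second, we show that the coefficient can distinguish only $\exp(C\rho^{2-\kappa})$ trajectories of size $\rho$, for some $\kappa>0$, so that a Gaussian union bound improves on the pathwise one. Union bounds over nets of paths go back at least to Davie \cite{Da}, and covering arguments were used for attractors of finite-dimensional flows in \cite{DS}.

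Section~\ref{sec.rec} contains the deterministic estimates, Section~\ref{sec.rds} the construction of the random dynamical system, and Section~\ref{sec.att} the attractors. Section~\ref{sec.app} collects facts on rough integrals and verifies the assumptions in the examples.

\section{A recurrence inequality for solutions of the pathwise equation}\label{sec.rec}
Put $q=2/(1+\delta)\in[1,2)$ and fix $\alpha\in(\frac13,\frac12)$ with $\alpha+1/q>1$. Throughout this section $\bx=(x,\XX)$ is a locally $\alpha$-H\"older rough path over $\ell^1$ (see the Appendix), and we study
\begin{equation}\label{RNS}
du=F(u)\,dt+g(u)\,d\bx,\qquad F(u):=-\nu Au-B(u,u)+f .
\end{equation}
For a compact interval $I$ we use the following notation.
\begin{itemize}
\item $\|\bx\|_{\alpha,I}=\sup_{s<t\in I}(|x_{s,t}|\vee|\XX_{s,t}|^{1/2})/(t-s)^\alpha$ and $[\bx]_I=\|\bx\|_{\alpha,I}|I|^\alpha$.
\item $|v|_{q,I}$ is the $q$-variation seminorm of $v:I\to V_{-\delta}$.
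\item $\mathbb V_I$ is the space of $v\in L^2(I;V_1)$ with $v'\in L^2(I;V_{-1})$. It is contained in $C(I;V_0)$, and we set $\|v\|_{\mathbb V_I}^2=\sup_I|v|^2+\int_I(\|v\|^2+|v'|_{-1}^2)$.
\end{itemize}
In this section, constants $C$ depend only on $\nu,A,B,f,g,\delta,\alpha$.

\begin{lemma}\label{lem.trace}
Let $v\in\mathbb V_I$ and $v'=F_1+F_2$ with $F_1\in L^1(I;V_{-\delta})$, $F_2\in L^2(I;V_{-1})$. Then
\[
|v|_{q,I}\le\int_I|F_1|_{-\delta}+3|I|^{\delta/2}\Big(\int_I|F_2|_{-1}^2+\|v\|^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $[s,t]\subset I$ have length $\tau$ and midpoint $c$, and put $w_k(r)=\cosh(\lambda_k(r-c))/\cosh(\lambda_k\tau/2)$. On $[s,t]$ we have $0<w_k\le1$ and $|w_k'|\le\lambda_kw_k$. Moreover $w_k(s)=w_k(t)=1$ and
\[
\int_s^tw_k^2\le\min\{\tau,4/\lambda_k\}\le4\tau^\delta\lambda_k^{\delta-1}.
\]
The coordinates in the basis $(e_k)$ satisfy
\[
v_k(t)-v_k(s)=\int_s^tw_kF_{1,k}+\int_s^t(w_kF_{2,k}+w_k'v_k).
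\]
The first integrals form a vector of $V_{-\delta}$-norm at most $\int_s^t|F_1|_{-\delta}$. The square of the second integral is at most $8\tau^\delta\lambda_k^\delta\int_s^t(\lambda_k^{-1}F_{2,k}^2+\lambda_kv_k^2)$. This bounds $|v_t-v_s|_{-\delta}$ by the asserted expression with $[s,t]$ in place of $I$. Now sum over a partition, using Minkowski's inequality and H\"older's inequality with $q\delta/2+q/2=1$.
\end{proof}

A \emph{solution} of \eqref{RNS} on $I=[a,b]$ is a function $u=v+z$, where $v\in\mathbb V_I$, $z\in C(I;V_1)$ and
\begin{equation}\label{system}
v'=F(v+z),\qquad dz=g(v+z)\,d\bx,\quad z_a=0 .
\end{equation}
The second equation is understood as in Lemma~\ref{lem.rde}, which applies since $|v|_{q,I}<\infty$. Replacing $(v,z)$ by $(v+z_s,z-z_s)$ shows that the restriction of a solution to $[s,t]$ is a solution. Solutions can likewise be concatenated.

\begin{proposition}\label{prop.local}
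For every $M$ there is $\tau\in(0,1]$ such that, if $|u_a|\le M$ and $\|\bx\|_{\alpha,[a,a+1]}\le M$, equation \eqref{RNS} has a solution on $[a,a+\tau]$ starting from $u_a$. It depends continuously on $(u_a,\bx)$ in $C([a,a+\tau];V_0)$. Two solutions with the same initial value agree as long as both exist.
\end{proposition}
\begin{proof}
Let $I=[a,a+\tau]$, and let $\mathcal U$ be the set of $z\in C(I;V_1)$ with $z_a=0$ and $\sup\|z\|\le1$. Fix $z\in\mathcal U$ and consider the first equation in \eqref{system}. From $\mathbf H_2$, the inequality $|v|_{1/2}^2\le|v|\|v\|$ and Young's inequality we get
\begin{align*}
\tfrac{d}{dt}|v|^2+\nu\|v\|^2&\le C(1+|v|^2),\\
\tfrac{d}{dt}|v-\tilde v|^2+\nu\|v-\tilde v\|^2&\le C\big(1+|u|_{1/2}^4+|\tilde u|_{1/2}^4\big)\big(|v-\tilde v|^2+\|z-\tilde z\|^2\big),
\end{align*}
where $\tilde u=\tilde v+\tilde z$ corresponds to a second set of data. The Galerkin method therefore gives a unique solution $v=\mathcal V(u_a,z)$. The space $\mathbb V_I$ embeds in $L^4(I;V_{1/2})$, on which $B$ is bounded with values in $L^2(I;V_{-1})$. By Gronwall's lemma and the equation, $\mathcal V$ is bounded and Lipschitz from $\{|u_a|\le M\}\times\mathcal U$ to $\mathbb V_I$, uniformly in $\tau\le1$.

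Lemma~\ref{lem.trace} with $F_1=0$ gives $|v|_{q,I}\le3\tau^{\delta/2}\|v\|_{\mathbb V_I}$. By Lemma~\ref{lem.rde}, for small $\tau$ the map $z\mapsto\mathcal Z(\mathcal V(u_a,z),\bx)$ sends $\mathcal U$ to itself, has Lipschitz constant at most $\frac12$, and is continuous in $(u_a,\bx)$. Its fixed point gives the solution and the continuous dependence. For any solution, $z$ belongs to $\mathcal U$ on a short enough interval, so uniqueness follows.
\end{proof}

The greedy times will be defined by the dissipation. For a solution $u$ put
\[
\Lambda(I)=\int_I(1+\|u\|^2),\qquad \Lambda^*(I)=\Lambda(I)+|I|^{\delta/2}\Lambda(I)^{1/2}.
\]
The point of the next lemma is that its constants do not depend on the size of $u$.

\begin{lemma}\label{lem.step}
There is $\mu\in(0,1]$ with the following property. Let $u=v+z$ be a solution on $I=[s,t]$ with $z_s=0$, $\Lambda(I)\le\mu$ and $[\bx]_I\le\mu$. Then
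\begin{gather}
\sup_I\|z\|\le C[\bx]_I,\qquad\|z_t-g(u_s)x_{s,t}\|\le C\big(\Lambda^*(I)+[\bx]_I\big)[\bx]_I,\label{step.z}\\
|u_t|^2+\nu\int_I\|u\|^2\le|u_s|^2+2\la u_s,z_t\ra+C\big([\bx]_I+|I|\big).\label{step.energy}
\end{gather}
Moreover, for all $\zeta\in V_1$ and $r\in I$,
\begin{equation}\label{step.osc}
|u_r-u_s+(r-s)\zeta|_{-\delta}\le\int_I|B(u,u)-\zeta|_{-\delta}+C|I|^{\delta/2}\big(\Lambda(I)+|I|^3\|\zeta\|^2\big)^{1/2}+C[\bx]_I .
\end{equation}
\end{lemma}
\begin{proof}
Let $t'\le t$ be maximal such that $\|z\|\le1$ on $[s,t']$. Apply Lemma~\ref{lem.trace} with $F_1=-B(u,u)$ and $F_2=f-\nu Au$. By $\mathbf H_2$ we get $|v|_{q,[s,t']}\le C\Lambda^*(I)$, which is at most $1$ for small $\mu$, since $|I|\le\Lambda(I)$. Lemma~\ref{lem.rde} and the boundedness of $g$ then give $\|z\|\le C[\bx]_I\le\frac12$ on $[s,t']$ if $\mu$ is small. Hence $t'=t$, and \eqref{step.z} follows from the same lemma. For \eqref{step.osc}, apply Lemma~\ref{lem.trace} to $r\mapsto v_r+(r-s)\zeta$ with $F_1=\zeta-B(u,u)$.

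Since $|v_t|^2=|u_s|^2+2\int_I\la F(u),u-z\ra$ and $v_t=u_s+\int_IF(u)$, expanding $|v_t+z_t|^2$ gives
\[
|u_t|^2=|u_s|^2+2\int_I\la F(u),u\ra+2\la u_s,z_t\ra+|z_t|^2+2\int_I\la F(u_r),z_t-z_r\ra\,dr .
\]
Here $2\la F(u),u\ra\le-\frac32\nu\|u\|^2+C$ and $|z_t|^2\le C[\bx]_I$. As $|F(u)|_{-1}\le C(1+\|u\|^2)$, the last term is at most $C\mu\Lambda(I)\le\frac\nu2\Lambda(I)$ for small $\mu$. This proves \eqref{step.energy}.
\end{proof}

Let $J$ be an interval with $|J|\le2$, and let $u$ be a solution on $[a,b]\subset J$. Put
\[
E=E(u;a,b)=\sup_{[a,b]}|u|^2+\int_a^b\|u\|^2 .
\]
The greedy times are $\tau_0=a$ and $\tau_{i+1}=\sup\{t\le b:\Lambda([\tau_i,t])\le\mu\}$. Fewer than $(2+E)/\mu$ of them lie in $(a,b)$. Divide $J$ into $n$ equal \emph{cells} $J_0,\dots,J_{n-1}$, and cut $[a,b]$ at the greedy times and at the endpoints of the cells. We call the resulting intervals $I_l=[t_l,t_{l+1}]$ the \emph{pieces of order $n$}. If $[\bx]_{J_i}\le\mu$ for all $i$, Lemma~\ref{lem.step} applies on every piece. With $z^l=z_{t_{l+1}}-z_{t_l}$, summation gives
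\begin{equation}\label{sum}
|u_b|^2+\nu\int_a^b\|u\|^2\le|u_a|^2+2\sum_l\la u_{t_l},z^l\ra+C\sum_l[\bx]_{I_l}+C .
\end{equation}

We next specify the bound that we want for the right-hand side. Set
\[
L=1+\frac1\nu,\qquad\gamma_0=\frac1{1+\nu\lambda_1},\qquad\gamma=\frac{1+\gamma_0}2<1,\qquad\eps_0=\frac{1-\gamma_0}{4L}.
\]
We call $\xi\ge0$ an \emph{energy bound for $\bx$ on $J$} if every solution on every $[a,b]\subset J$ satisfies
\begin{equation}\label{EB}
|u_b|^2+\nu\int_a^b\|u\|^2\le|u_a|^2+\eps_0E(u;a,b)+\xi .
\end{equation}

\begin{lemma}\label{lem.rec}
If $\xi$ is an energy bound on $J$, every solution on $[a,b]\subset J$ satisfies
\begin{equation}\label{rec}
E(u;a,b)\le2L(|u_a|^2+\xi),\qquad\text{and}\qquad|u_b|^2\le\gamma|u_a|^2+2\xi\quad\text{if }b-a=1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $e=\eps_0E(u;a,b)+\xi$. Using \eqref{EB} on the intervals $[a,t]$ we find $E\le L(|u_a|^2+e)$. This gives the first inequality, because $L\eps_0\le\frac12$. Using \eqref{EB} on $[s,b]$ we find $|u_s|^2\ge|u_b|^2-e$ for all $s$. If $b-a=1$, it follows that $\int_a^b\|u\|^2\ge\lambda_1(|u_b|^2-e)$, and \eqref{EB} yields $|u_b|^2\le\gamma_0|u_a|^2+e$. It remains to insert the bound on $E$.
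\end{proof}

The noise enters the first energy bound through the quantities
\[
R_n(\bx,J)=\Big(\frac1n\sum_{i=0}^{n-1}\big(\sqrt n\,[\bx]_{J_i}\big)^{1/\alpha}\Big)^\alpha .
\]

\begin{proposition}\label{prop.energy}
There is $c_0>0$, independent of $\bx$ and $J$, with the following property. Let $|J|\le2$, and let $N=N(\bx,J)\ge1$ be the least integer such that $R_n(\bx,J)\le c_0$ for all $n\ge N$. If $N<\infty$, then $CN$ is an energy bound for $\bx$ on $J$.
\end{proposition}
\begin{proof}
Take $c_0\le\mu$. Given a solution, choose $n=\max\{N,\lceil(2+E)/\mu\rceil\}$. Then $[\bx]_{J_i}\le n^{\alpha-1/2}R_n\le\mu$, and there are at most $2n$ pieces of order $n$. The definition of $[\bx]$ gives $\sum_{I_l\subset J_i}[\bx]_{I_l}^{1/\alpha}\le[\bx]_{J_i}^{1/\alpha}$. By H\"older's inequality,
\[
\sum_l[\bx]_{I_l}\le(2n)^{1-\alpha}\Big(\sum_i[\bx]_{J_i}^{1/\alpha}\Big)^\alpha\le2c_0\sqrt n .
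\]
By \eqref{step.z}, the two sums in \eqref{sum} therefore contribute at most $Cc_0(1+\sqrt E)\sqrt n\le C'c_0(N+E)$. Choose $c_0$ with $C'c_0\le\eps_0$.
\end{proof}

\section{Generation of a random dynamical system}\label{sec.rds}
Lift $Z$ to $\bZ=(Z,\mathbb Z)$ by $\mathbb Z_{s,t}=\int_s^tZ_{s,r}\otimes dZ_r$, in the It\^o or Young sense. Let $\Omega_0$ be the set of rough paths on $\R$ that are locally $\beta$-H\"older for all $\beta<\frac12$, with the topology of local $\alpha$-H\"older convergence. It is a separable metric space, and the shift $(\theta_r\bx)_{s,t}=\bx_{s+r,t+r}$ is jointly continuous on it. The law $\bP$ of $\bZ$ is a $\theta$-invariant Borel measure on $\Omega_0$. This is the canonical model of \cite{BRS}.

\begin{lemma}\label{lem.N}
There is $c_1>0$, independent of $\sigma$, such that $N(\bZ,J)$ has moments of all orders whenever $|J|\le2$ and either $H>\frac12$, or $H=\frac12$ and $|\sigma||J|^{1/2}\le c_1$.
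\end{lemma}
\begin{proof}
Let $H=\frac12$. By Minkowski's inequality, the $L^r(\bP)$-norms of $|Z_{s,t}|$ and $|\mathbb Z_{s,t}|^{1/2}$ are at most $C_r|\sigma|(t-s)^{1/2}$. Kolmogorov's criterion for rough paths \cite[Theorem 3.1]{FH} and scaling give
\begin{equation}\label{moments}
\big\|[\bZ]_I\big\|_{L^r(\bP)}\le C_{r,\alpha}\,|\sigma|\,|I|^{1/2},\qquad r<\infty .
\end{equation}
Hence $R_n(\bZ,J)^{1/\alpha}$ equals $(|\sigma||J|^{1/2})^{1/\alpha}$ times the average of $n$ independent variables whose moments are bounded independently of $n$, $J$ and $\sigma$. Let $m$ bound their means, and put $c_1=c_0(m+1)^{-\alpha}$. If $R_n>c_0$, the average exceeds its mean by at least $1$. By the Marcinkiewicz--Zygmund inequality this has probability $O(n^{-r})$ for every $r$. Summing over $n\ge k$ bounds $\bP(N>k)$.

Let $H>\frac12$ and $\beta\in(\frac12,H)$. The $\beta$-H\"older seminorm $S$ of $Z$ on $J$ has all moments. Young's estimate gives $[\bZ]_I\le CS|I|^\beta$ for $I\subset J$. Thus $R_n\le CSn^{1/2-\beta}$, and the claim follows.
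\end{proof}

Let $\Omega$ be the set of $\omega\in\Omega_0$ such that every real number is interior to some interval $J$ with $|J|\le2$ and $N(\omega,J)<\infty$. This set is $\theta$-invariant. By Lemma~\ref{lem.N}, applied to short intervals with rational endpoints, it contains a Borel set of full measure, whatever the value of $|\sigma|$. We equip $\Omega$ with its own Borel $\sigma$-field and the induced measure $\bP$.

\begin{theorem}\label{thm.rds}
Assume $\mathbf H_1$--$\mathbf H_3$, and let $H\in[\frac12,1)$ and $\sigma\in\ell^1$. For every $\omega\in\Omega$ and $u_0\in V_0$, equation \eqref{RNS} with $\bx=\omega$ has a unique solution $\varphi(\cdot,\omega,u_0)$ on $[0,\infty)$. The map $\varphi:\R^+\times\Omega\times V_0\to V_0$ is continuous and
\[
\varphi(t+s,\omega,\cdot)=\varphi(t,\theta_s\omega,\cdot)\circ\varphi(s,\omega,\cdot)\qquad\text{for all }s,t\ge0,\ \omega\in\Omega .
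\]
For $t>0$, $\varphi(t,\omega,\cdot)$ maps bounded sets to relatively compact sets. For each $u_0$, the process $\varphi(\cdot,\bZ,u_0)$ is the solution of \eqref{SNS}.
\end{theorem}
\begin{proof}
Suppose that a maximal solution is defined on $[0,T)$ with $T<\infty$. Choose $J$ with $T$ in its interior and $N(\omega,J)<\infty$, and take $a\in J\cap[0,T)$. Proposition~\ref{prop.energy} and \eqref{rec} bound $|u_b|$ uniformly in $b\in[a,T)$. Proposition~\ref{prop.local} then extends $u$ beyond $T$, a contradiction. Continuity follows by applying Proposition~\ref{prop.local} finitely many times along a given solution. The cocycle property follows from uniqueness.

Let $u^k$ be solutions with bounded initial values. Covering $[0,t]$ by finitely many intervals $J$ as above, we see that $\int_0^t\|u^k\|^2$ is bounded. By Fatou's lemma, $\liminf_k\|u^k_s\|<\infty$ for some $s\in(0,t)$. A subsequence of $u^k_s$ thus converges in $V_0$, and so does the corresponding subsequence of $u^k_t=\varphi(t-s,\theta_s\omega,u^k_s)$.

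Finally, $u=\varphi(\cdot,\bZ,u_0)$ is adapted, and $u_t=u_0+\int_0^tF(u)+z_t$. By Lemma~\ref{lem.rde}, $z_t$ is the limit along uniform partitions of
\[
\sum_ig(u_{r_i})Z_{r_i,r_{i+1}}+\sum_i(Dg\,g)(u_{r_i})\mathbb Z_{r_i,r_{i+1}} .
\]
If $H>\frac12$, the second sum tends to zero pathwise and $z$ is the Young integral. If $H=\frac12$, its terms are orthogonal in $L^2(\bP;V_1)$, with squared norms $O((r_{i+1}-r_i)^2)$. It again tends to zero, and the first sum tends to the It\^o integral. Hence $u$ is a variational solution of \eqref{SNS}. Such a solution is unique, by It\^o's formula for $|u-\tilde u|^2\exp(-C\int_0^t(1+|u|_{1/2}^4+|\tilde u|_{1/2}^4))$ with $C$ large.
\end{proof}

\section{Random pullback attractors}\label{sec.att}
A random set $D$ in $V_0$ is \emph{tempered} if $e^{-ct}\sup\{|u|:u\in D(\theta_{-t}\omega)\}\to0$ as $t\to\infty$, for every $c>0$. Such statements are understood on a $\theta$-invariant set of full measure.

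\begin{definition}
A \emph{random pullback attractor} is a tempered compact random set $\mathcal A$ such that $\varphi(t,\omega,\mathcal A(\omega))=\mathcal A(\theta_t\omega)$ for all $t\ge0$ and, for every tempered $D$,
\[
\lim_{t\to\infty}\ \sup_{u\in D(\theta_{-t}\omega)}\operatorname{dist}\big(\varphi(t,\theta_{-t}\omega,u),\mathcal A(\omega)\big)=0 .
\]
\end{definition}

We use the standard criterion \cite{CF}, \cite[Theorem 3.5]{FS}. A continuous random dynamical system has a unique such attractor if there is a tempered compact random set $\mathcal K$ which is absorbing, that is, $\varphi(t,\theta_{-t}\omega,D(\theta_{-t}\omega))\subset\mathcal K(\omega)$ for each tempered $D$ and all large $t$.

\begin{lemma}\label{lem.crit}
Suppose that a random variable $\bar\xi$ with moments of all orders is almost surely an energy bound on $[0,2]$. Then $\varphi$ has a unique random pullback attractor $\mathcal A$, and $\sup_{u\in\mathcal A}|u|$ has moments of all orders.
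\end{lemma}
\begin{proof}
Let $\xi(\omega)\in[0,\infty]$ be the least number such that, for all $u_0\in V_0$ and $t\in[0,1]$,
\[
|\varphi(1,\omega,u_0)|^2\le\gamma|u_0|^2+\xi(\omega),\qquad|\varphi(t,\omega,u_0)|^2\le2L|u_0|^2+\xi(\omega).
\]
It is lower semicontinuous in $\omega$. By \eqref{rec}, $\sup_{0\le r\le1}\xi(\theta_r\omega)\le2L\bar\xi(\omega)$ almost surely. By the Borel--Cantelli lemma, the invariant set on which $\sup_t\xi(\theta_t\omega)/(1+|t|)<\infty$ has full measure. On this set
\[
\varrho(\omega)^2=1+\sum_{k\ge1}\gamma^{k-1}\xi(\theta_{-k}\omega)
\]
is finite and grows at most linearly along orbits. It also has all moments. Iterating the definition of $\xi$ gives
\[
|\varphi(t,\theta_{-t}\omega,u_0)|^2\le\gamma^{\lfloor t\rfloor}\big(2L|u_0|^2+\xi(\theta_{-t}\omega)\big)+\varrho(\omega)^2-1 .
\]
So the closed ball $\mathcal B(\omega)$ of radius $\varrho(\omega)$ is tempered and absorbing. The closure $\mathcal K(\omega)$ of $\varphi(1,\theta_{-1}\omega,\mathcal B(\theta_{-1}\omega))$ is then a tempered absorbing random set, and it is compact by Theorem~\ref{thm.rds}. The criterion applies, and $\mathcal A\subset\mathcal B$ by invariance.
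\end{proof}

\begin{theorem}\label{thm.small}
Assume $\mathbf H_1$--$\mathbf H_3$. Suppose that $H>\frac12$ and $\sigma\in\ell^1$ is arbitrary, or that $H=\frac12$ and $|\sigma|\le c_1/\sqrt2$. Then \eqref{SNS} has a unique random pullback attractor, and its radius has moments of all orders.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop.energy} and Lemma~\ref{lem.N}, we may take $\bar\xi=CN(\cdot,[0,2])$ in Lemma~\ref{lem.crit}.
\end{proof}

For large white noise we need cancellations in the sum $\sum_l\la u_{t_l},z^l\ra$, for all solutions at once. We obtain them by counting the possible integrands. Assume $\mathbf H_4$, put $\kappa=\eta\delta/320$, and for integers $\rho\ge\rho_0:=\lceil1/\mu\rceil+1$ set
\[
n=\lceil\rho^{2+2\kappa}\rceil,\qquad h=\rho^{-1-\kappa/2}\le\mu,\qquad\eps=\rho^{-2\kappa}.
\]
The cells of $J=[0,2]$ are $J_i=[s_i,s_{i+1}]$, with $s_i=2i/n$. Call $u$ \emph{$\rho$-admissible} if it solves \eqref{RNS} on some $[a,b]\subset J$, for some $\bx$ with $\max_i[\bx]_{J_i}\le h$, and $E(u;a,b)\le\rho^2$. We extend it continuously to $J$ by constants. From now on constants may also depend on the data in $\mathbf H_4$, but never on $\rho$.

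An admissible $u$ has at most $C\rho^2$ greedy times, and at most $Cn$ pieces of order $n$, each of length at most $2/n$. Using the Cauchy--Schwarz inequality for the second sum, we get
\begin{equation}\label{pieces}
\sum_l[\bx]_{I_l}\le Cnh\le C\rho^{1+3\kappa/2},\qquad
\sum_l|I_l|^{\delta/2}\big(\Lambda(I_l)+\rho^2|I_l|\big)^{1/2}\le Cn^{\frac{1-\delta}2}\rho\le C\rho^{2-\delta+\kappa}.
\end{equation}
Both bounds are $O(\rho^{2-\delta/2})$. In particular $\sum_l\Lambda^*(I_l)\le C\rho^2$.

For $w\in V_0$ let $Y(w)\in(\ell^1)^*$ be the functional $y\mapsto\la w,g(w)y\ra$. Thus $|Y(w)|\le C|w|$.

\begin{lemma}\label{lem.net}
There is a nonrandom set $\mathcal N_\rho$ of at most $\exp(C\rho^{2-\kappa})$ sequences $(Y_i)_{0\le i<n}$ in $(\ell^1)^*$, with $|Y_i|\le C\rho$, such that for every $\rho$-admissible $u$ one of them satisfies
\[
\max_i|Y(u_{s_i})-Y_i|\le C\rho\,\eps .
\]
\end{lemma}
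\begin{proof}
Let $u$ be $\rho$-admissible.

\emph{Step 1: variation of $u$.} Put $o_l=\sup_{r\in I_l}|u_r-u_{t_l}|_{-\delta}$. By \eqref{step.osc} with $\zeta=0$, $\mathbf H_2$ and \eqref{pieces}, we have $o_l\le C$ and $\sum_lo_l\le C\rho^2$. Hence
\begin{equation}\label{var1}
\sum_i|u_{s_{i+1}}-u_{s_i}|_{-\delta}\le C\rho^2 .
\end{equation}
Collect consecutive pieces into groups, closing a group as soon as the sum of its $o_l$ exceeds $\rho^{1/2}$. There are at most $C\rho^{3/2}$ groups. If $t'$ is the left endpoint of the group containing $t$, then $|u_t-u_{t'}|_{-1}\le C\rho^{1/2}$.

\emph{Step 2: removal of a piecewise affine motion.} Let $P$ and $\Pi$ be the spectral projections of $A$ onto the eigenvalues at most $\rho^{2/5}$ and at most $\rho^{1/10}$, respectively. Define the step function $\zeta_t=\Pi B(Pu_{t'},Pu_{t'})$ on $[a,b]$, and put $\zeta_t=0$ elsewhere. We have
\[
|w-Pw|_{1/2}\le\rho^{-1/10}\|w\|,\qquad|Pw|_{1/2}\le\rho^{1/10}|w|,\qquad|Pw|_{1/2}\le\rho^{3/10}|w|_{-1}.
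\]
By bilinearity,
\begin{align*}
|B(u_t,u_t)-B(Pu_t,Pu_t)|_{-1}&\le C\rho^{-1/10}\|u_t\|^2,\\
|B(Pu_t,Pu_t)-B(Pu_{t'},Pu_{t'})|_{-1}&\le C\rho^{11/10}\rho^{3/10}\rho^{1/2}=C\rho^{19/10}.
\end{align*}
Moreover $|\Pi w|_{-\delta}\le\rho^{1/20}|w|_{-1}$, $\|\Pi w\|\le\rho^{1/10}|w|_{-1}$ and $|w-\Pi w|_{-\delta}\le\rho^{-\delta/40}|w|_{-\delta/2}$. Using $\mathbf H_2$ with $s=\delta/2$, we obtain
\[
\int_a^b|B(u,u)-\zeta|_{-\delta}\le C\rho^{2-\delta/40}+C\rho^{39/20}\le C\rho^{2-\delta/40},\qquad\|\zeta_t\|\le C\rho^{23/10}.
\]
On each piece $\zeta$ is constant and $|I_l|\|\zeta\|\le C\rho$. So \eqref{step.osc} and \eqref{pieces} give
\begin{equation}\label{var2}
\sum_i\Big|u_{s_{i+1}}-u_{s_i}+\int_{J_i}\zeta\Big|_{-\delta}\le C\rho^{2-\delta/40}.
\end{equation}

\emph{Step 3: coding.} Let $K=\lfloor\rho^{\delta/80}\rfloor$ and consider the functionals
\[
\pi_k(w)=\eps^{-1}k^{-1/2-\eta}\la w,\phi_k\ra\quad(k\le\rho),\qquad\tilde\pi_k(w)=\lambda_k^{-1/2}\la w,e_k\ra\quad(k\le K).
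\]
Their norms on $V_{-\delta}$ are at most $C/\eps$. A real sequence of total variation $T$ is within distance $1$ of a sequence that is constant on each of at most $1+T$ blocks of consecutive indices. Indeed, it suffices to start a new block whenever the value has moved by more than $1$.

Consider first $K<k\le\rho$. Bessel's inequality gives $\sum_k\la w,\phi_k\ra^2\le|w|_{-\delta}^2$. By the Cauchy--Schwarz inequality and \eqref{var1}, the total variations of the sequences $i\mapsto\pi_k(u_{s_i})$ add up to at most
\[
C\eps^{-1}\Big(\sum_{k>K}k^{-1-2\eta}\Big)^{1/2}\rho^2\le C\eps^{-1}\rho^{2-\eta\delta/80}=C\rho^{2-2\kappa}.
\]
Together these sequences need at most $\rho+C\rho^{2-2\kappa}$ blocks.

Now let $\pi$ be one of the remaining $2K$ functionals. By \eqref{var2}, $\pi(u_{s_i})$ is the sum of $-\pi(\int_0^{s_i}\zeta)$ and a sequence of total variation at most $C\eps^{-1}\rho^{2-\delta/40}$. The first term is affine in $s_i$ on each of at most $C\rho^{3/2}$ blocks. So $\pi(u_{s_i})$ is within $1$ of an affine function of $s_i$ on each of at most $C\eps^{-1}\rho^{2-\delta/40}$ blocks. Since $\delta/80\ge4\kappa$, the number of blocks for all these functionals is at most $CK\eps^{-1}\rho^{2-\delta/40}\le C\rho^{2-2\kappa}$.

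In both cases the two coefficients of each affine function are $O(\rho^3)$. Round them to the nearest integers; the error of approximation is then at most $3$. The \emph{code} of $u$ lists, for every block, the functional, the first index and these two integers. It has at most $C\rho^{2-2\kappa}$ entries, each taken from a fixed set of size at most $C\rho^{10}$. Hence there are at most $\exp(C\rho^{2-\kappa})$ codes.

\emph{Step 4: conclusion.} Let $u,\tilde u$ be admissible with the same code, and put $w=u_{s_i}-\tilde u_{s_i}$. Then $|w|\le2\rho$, and all the functionals above have modulus at most $6$ at $w$. By $\mathbf H_4$ and $\mathbf H_1$,
\begin{align*}
\|g(u_{s_i})-g(\tilde u_{s_i})\|_{L(\ell^1,V_1)}^2&\le C\eps^2\sum_{k\le\rho}k^{-1-2\eta}+C\rho^{-2-4\eta}\rho^2\le C\eps^2,\\
|w|_{-1}^2&\le36K+4\rho^2/\lambda_{K+1}\le C\rho^2\eps^2 .
\end{align*}
Therefore $|Y(u_{s_i})-Y(\tilde u_{s_i})|\le C\rho\eps$. For each code that occurs, choose one admissible $\tilde u$ with that code and put $(Y(\tilde u_{s_i}))_i$ into $\mathcal N_\rho$. Admissibility ranges over all driving paths, so $\mathcal N_\rho$ does not depend on $\bx$.
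\end{proof}

\begin{theorem}\label{thm.large}
Assume $\mathbf H_1$--$\mathbf H_4$ and $H=\frac12$. For all $\nu>0$, $f\in V_{-1}$ and $\sigma\in\ell^1$, equation \eqref{SNS} has a unique random pullback attractor, and its radius has moments of all orders.
\end{theorem}
\begin{proof}
Constants may now depend on $\sigma$. Let $G_\rho$ be the event that $\max_i[\bZ]_{J_i}\le h$ and
\[
\Big|\sum_{i_1\le i<i_2}Y_i\,Z_{s_i,s_{i+1}}\Big|\le\rho^{2-\kappa/3}\qquad\text{for all }(Y_i)\in\mathcal N_\rho,\ 0\le i_1<i_2\le n .
\]
Each of these sums is a centred Gaussian variable of variance at most $C\rho^2$. Together with \eqref{moments}, this gives for every $r$
\[
\bP(G_\rho^c)\le C_r\,n\rho^{-r\kappa/2}+2n^2\exp\big(C\rho^{2-\kappa}-c\rho^{2-2\kappa/3}\big).
\]
Let $\rho_*\ge\rho_0$ be the least integer such that $G_\rho$ holds for all $\rho\ge\rho_*$. By the last bound, $\rho_*$ has moments of all orders.

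Fix a realisation $\bx$ with $\rho_*<\infty$, and let $u$ be any solution on $[a,b]\subset[0,2]$. Take $\rho=\max\{\rho_*,\lceil\sqrt E\,\rceil\}$. Then $u$ is $\rho$-admissible. We estimate $\sum_l\la u_{t_l},z^l\ra$ by three replacements.

First replace $z^l$ by $g(u_{t_l})x_{t_l,t_{l+1}}$. By \eqref{step.z} and \eqref{pieces}, the error is at most
\[
C\rho h\sum_l\big(\Lambda^*(I_l)+[\bx]_{I_l}\big)\le C\rho^3h=C\rho^{2-\kappa/2}.
\]
The sum has become $\sum_lY(u_{t_l})x_{t_l,t_{l+1}}$.

Next, discard the pieces lying in the at most two cells that overlap $[a,b]$ without being contained in it. In the other pieces, replace $u_{t_l}$ by the value of $u$ at the left endpoint of the cell. Apart from at most two terms, this affects only those for which $t_l$ is a greedy time. There are $O(\rho^2)$ such terms, each of size $O(\rho h)$, so the error is again $O(\rho^{2-\kappa/2})$. The sum is now of the form $\sum_{i_1\le i<i_2}Y(u_{s_i})x_{s_i,s_{i+1}}$, possibly empty.

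Finally, replace $Y(u_{s_i})$ by the sequence from Lemma~\ref{lem.net}. The error is at most $Cnh\rho\eps\le C\rho^{2-\kappa/2}$. Since $\bx\in G_\rho$, the resulting sum is at most $\rho^{2-\kappa/3}$.

Inserting these bounds and \eqref{pieces} into \eqref{sum}, and using Young's inequality, we conclude that
\[
|u_b|^2+\nu\int_a^b\|u\|^2\le|u_a|^2+C\rho^{2-\kappa/3}\le|u_a|^2+\eps_0E+C'\rho_*^2 .
\]
Thus $C'\rho_*^2$ is an energy bound on $[0,2]$, and Lemma~\ref{lem.crit} completes the proof.
\end{proof}

\section{Appendix}\label{sec.app}
\subsection*{Rough integrals}
A rough path over a Banach space $U$ is a pair $\bx=(x,\XX)$, with $x_{s,t}\in U$ and $\XX_{s,t}$ in the projective tensor product, such that for $s\le r\le t$
\[
x_{s,t}=x_{s,r}+x_{r,t},\qquad\XX_{s,t}=\XX_{s,r}+\XX_{r,t}+x_{s,r}\otimes x_{r,t}.
\]
For $U=\ell^1$ the tensor product is $\ell^1(\mathbb N^2)$. A \emph{control} is a continuous superadditive function $\varpi(s,t)\ge0$ vanishing on the diagonal. We use two standard results; see \cite[Chapters 4 and 8]{FH}, where a change of time reduces them to their H\"older form.

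The \emph{sewing lemma} concerns germs with $|\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t}|\le\varpi(s,t)^\vartheta$ for some $\vartheta>1$. It states that the Riemann sums of $\Xi$ over $[s,t]$ converge to a limit within $C_\vartheta\varpi(s,t)^\vartheta$ of $\Xi_{s,t}$.

\emph{Lyons' theorem} concerns rough paths with $|x_{s,t}|\vee|\XX_{s,t}|^{1/2}\le\varpi(s,t)^\alpha$ and vector fields $G\in C^3_b$ on a Banach space. It states that $dy=G(y)\,d\bx$ has a unique global solution. If $\varpi\le M$, then
\[
|y_t-y_s-G(y_s)x_{s,t}-(DG\,G)(y_s)\XX_{s,t}|\le C_M\varpi(s,t)^{3\alpha},
\]
and the solution is Lipschitz in the initial value and in the rough path, for the inhomogeneous $1/\alpha$-variation distance. The constants depend only on $M$, $\alpha$ and $\|G\|_{C^3_b}$.

\begin{lemma}\label{lem.rde}
Let $v:I=[a,b]\to V_{-\delta}$ be continuous with $|v|_{q,I}<\infty$. The equation $dz=g(v+z)\,d\bx$, $z_a=0$, driven by the joint lift of $(v,\bx)$, has a unique solution $z=\mathcal Z(v,\bx)\in C(I;V_1)$, which is continuous in $(v,\bx)$. Write $u=v+z$.
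\begin{enumerate}
\item[(i)] If $|v|_{q,I},|\tilde v|_{q,I},[\bx]_I\le1$, then $\sup_I\|\mathcal Z(v,\bx)-\mathcal Z(\tilde v,\bx)\|\le C(|v_a-\tilde v_a|_{-\delta}+|v-\tilde v|_{q,I})$.
\item[(ii)] $z_t-z_s$ is the limit of the Riemann sums of $\Xi_{s,t}=g(u_s)x_{s,t}+(Dg\,g)(u_s)\XX_{s,t}$.
\item[(iii)] If $|v|_{q,I},[\bx]_I\le1$, then $\|z_t-z_s-g(u_s)x_{s,t}\|\le C(|v|_{q,I}+[\bx]_I)[\bx]_I$ for $s<t$ in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $2/q>1$ and $\alpha+1/q>1$, all iterated integrals involving $v$ exist in Young's sense. They complete $(v,\bx)$ to a rough path, which depends on $(v,\bx)$ in a locally Lipschitz way. Lyons' theorem for the pair $(v,z)\in V_{-\delta}\times V_1$ gives existence, uniqueness, continuity and (i).

For the rest we may assume $|v|_{q,I},[\bx]_I\le1$, subdividing $I$ in the case of (ii). Write $p_1=|v|_{q,[s,t]}$ and $p_2=\|\bx\|_{\alpha,I}(t-s)^\alpha$. The mixed iterated integral is $O(p_1p_2)$, so Lyons' theorem gives
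\begin{equation}\label{davie}
\|z_t-z_s-\Xi_{s,t}\|\le C\big(p_1p_2+(p_1+p_2)^3\big).
\end{equation}
The sums of the right-hand side over partitions tend to zero with the mesh, which proves (ii). It also follows from \eqref{davie} that $|u_t-u_s-g(u_s)x_{s,t}|_{-\delta}\le C(p_1+p_2^2)$. Next,
\[
\Xi_{s,r}+\Xi_{r,t}-\Xi_{s,t}=\big[g(u_r)-g(u_s)-Dg(u_s)g(u_s)x_{s,r}\big]x_{r,t}+\big[(Dg\,g)(u_r)-(Dg\,g)(u_s)\big]\XX_{r,t}.
\]
By Taylor's formula its norm is at most $C(p_1p_2+p_2^3)$. These two terms are controls raised to the powers $\alpha+1/q>1$ and $3\alpha>1$. The sewing lemma and (ii) therefore give $\|z_t-z_s-\Xi_{s,t}\|\le C(p_1p_2+p_2^3)$, and (iii) follows.
\end{proof}

\subsection*{The Navier--Stokes equations}
Let $\mathcal O\subset\R^2$ be a smooth bounded domain, or the torus with fields of zero mean. Let $\mathcal P$ be the Leray projection, $V_0$ its range in $L^2$, $A$ the Stokes operator, and $B(u,v)=\mathcal P(u\cdot\nabla v)$. Assumption $\mathbf H_1$ and the identity $\la B(u,v),w\ra=-\la B(u,w),v\ra$ are classical \cite{T}. The Sobolev embeddings $V_s\subset L^{2/(1-s)}$, $0<s<1$, together with
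\[
|\la B(u,v),w\ra|\le|u|_{L^4}|v|_{L^4}\|w\|,\qquad|\la B(u,u),w\ra|\le|u|_{L^{2/s}}\|u\|\,|w|_{L^{2/(1-s)}},
\]
give $\mathbf H_2$.

On the torus one may instead take for $V_0$ the divergence-free fields in the Sobolev space $W^{1,2}$. Then $\mathbf H_2$ follows from conservation of enstrophy, the embedding $W^{3/2,2}\subset L^\infty$ and the bound $|u\cdot\nabla u|_{W^{1,2}}\le C|u|_{W^{2,2}}^2$. In this setting $\mathbf H_3$ admits every $C^3_b$ coefficient from the energy space $L^2$ to divergence-free fields in $W^{2,2}$.

Example \eqref{example} satisfies $\mathbf H_4$, as one sees by orthonormalising $\phi_1,\dots,\phi_l$ in $V_\delta$. Averages of a velocity component over balls are allowed, since $\mathcal P$ maps $W^{\delta,2}$ into $V_\delta$ for $\delta<\frac12$. More generally, $\mathbf H_4$ holds if $g$ is a Lipschitz function of $Tu$, where $T$ maps $V_{-\delta}$ to a Hilbert space and has singular values $O(k^{-1-2\eta})$. After decreasing $\delta$, this covers coefficients that are Lipschitz on $V_{-s}$ for some $s>2$. It also covers the filtered coefficients $A^{-1/2}\mathcal P\chi_j(Tu)$, $j\le m$, where $T$ is an integral operator with smooth kernel and $\chi_j\in C^4_b(\R^2;\R^2)$ acts pointwise.

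\begin{thebibliography}{99}
\bibitem{BRS} I. Bailleul, S. Riedel, M. Scheutzow. Random dynamical systems, rough paths and rough flows. \emph{J. Differential Equations} 262 (2017).
\bibitem{BW} F. Bechtold, J. Wichmann. On Young regimes for locally monotone SPDEs. Preprint, 2024.
\bibitem{BGS} H. Bessaih, M. J. Garrido-Atienza, B. Schmalfuss. Stochastic shell models driven by a multiplicative fractional Brownian motion. \emph{Physica D} 320 (2016).
\bibitem{CC} M. Capi\'nski, N. J. Cutland. Existence of global stochastic flow and attractors for Navier--Stokes equations. \emph{Probab. Theory Related Fields} 115 (1999).
\bibitem{CLL} T. Cass, C. Litterer, T. Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41 (2013).
\bibitem{CFW} A. Chandra, G. L. Feltes, H. Weber. A priori bounds for the generalised parabolic Anderson model. arXiv:2402.05544.
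\bibitem{CDH} N. D. Cong, L. H. Duc, P. T. Hong. Pullback attractors for stochastic Young differential delay equations. arXiv preprint, 2020.
\bibitem{CF} H. Crauel, F. Flandoli. Attractors for random dynamical systems. \emph{Probab. Theory Related Fields} 100 (1994).
\bibitem{Da} A. M. Davie. Uniqueness of solutions of stochastic differential equations. \emph{Int. Math. Res. Not.} (2007).
\bibitem{DS} G. Dimitroff, M. Scheutzow. Attractors and expansion for Brownian flows. \emph{Electron. J. Probab.} 16 (2011).
\bibitem{Duc} L. H. Duc. Random attractors for dissipative systems with rough noises. \emph{Discrete Contin. Dyn. Syst.} 42 (2022).
\bibitem{EW} S. Esquivel, H. Weber. A stochastic flow for the stochastic Allen--Cahn equation with multiplicative noise. arXiv:2608.23540.
\bibitem{FS} F. Flandoli, B. Schmalfuss. Random attractors for the 3D stochastic Navier--Stokes equation with multiplicative white noise. \emph{Stochastics Stochastics Rep.} 59 (1996).
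\bibitem{FH} P. K. Friz, M. Hairer. \emph{A Course on Rough Paths}. 2nd ed., Springer, 2020.
\bibitem{GLW} A. Gu, K. Lu, B. Wang. Asymptotic behavior of random Navier--Stokes equations driven by Wong--Zakai approximations. \emph{Discrete Contin. Dyn. Syst.} 39 (2019).
\bibitem{HN} R. Hesse, A. Neam\c tu. Global solutions and random dynamical systems for rough evolution equations. arXiv:1811.09517.
\bibitem{HLN} M. Hofmanov\'a, J.-M. Leahy, T. Nilssen. On a rough perturbation of the Navier--Stokes system and its vorticity formulation. \emph{Ann. Appl. Probab.} 31 (2021).
\bibitem{KN} C. Kuehn, A. Neam\c tu. Dynamics of stochastic reaction-diffusion equations. arXiv:1908.09177.
\bibitem{MZ} S. Mohammed, T. Zhang. Dynamics of stochastic 2D Navier--Stokes equations. \emph{J. Funct. Anal.} 258 (2010).
\bibitem{RS} S. Riedel, M. Scheutzow. Rough differential equations with unbounded drift term. \emph{J. Differential Equations} 262 (2017).
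\bibitem{T} R. Temam. \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}. 2nd ed., Springer, 1997.
\bibitem{W} B. Wang. Weak pullback attractors for stochastic Navier--Stokes equations with nonlinear diffusion terms. \emph{Proc. Amer. Math. Soc.} 147 (2019).
\bibitem{YYM} X. Yan, R. Yang, A. Miranville. Global random attractor for 3D stochastic Navier--Stokes equation with nonlinear colored noise. arXiv:2605.25945.
\bibitem{YLZ} Q. Yang, X. Lin, C. Zeng. Random attractors for rough stochastic partial differential equations. \emph{J. Differential Equations} 371 (2023).
\end{thebibliography}
\end{document}
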